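\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{prop}

\begin{document}

\title[Vanishing products of additive functions]
{Vanishing products of additive functions\\ on algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Szab\'o asks on which algebraic curves a nonzero
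additive function can satisfy $f(x)f(y)=0$. We solve it over the complex
numbers, for all plane curves and more generally for all hypersurfaces.
The answer depends on a single coefficient of the defining equation.
Over the real numbers we solve it for all curves of degree at most three
and for a nonempty open set of hypersurfaces in every degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero and let $F\in K[x_1,\dots,x_r]$ be a
nonzero polynomial, with zero locus $V_F\subset\A^r$. We ask when there is a
nonzero additive function $f:K\to K$ such that
\begin{equation}\label{eq:main}\tag{$*$}
f(x_1)\cdots f(x_r)=0\qquad\text{for all }(x_1,\dots,x_r)\in V_F(K).
\end{equation}

No regularity is assumed of $f$. Thus the question is whether a single proper
$\Q$-subspace of $K$ can contain a coordinate of every point of the hypersurface.
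Two very similar curves, the circle and the hyperbola $xy=1$, are known to give
opposite answers. Theorem \ref{thm:A} below identifies the property which
separates them, and shows that over $\C$ it decides the question for every $F$.

\begin{para}
We begin with what was known. Szab\'o posed the problem for $K=\R$ and the unit
circle. Kominek, Reich and Schwaiger \cite{KRS} proved that $f=0$ in this case and
for certain other curves, and they formulated the question for general subsets of
the plane. The result for the circle was extended to generalized polynomials by
Boros and Fechner \cite{BF}. Boros and Menzer \cite{BM} treated generalized
polynomials of degree two on the hyperbolas $x^2-my^2=1$, where $m$ is a positive
rational number.

The curve $xy=1$ was left open in \cite{KRS}. Kutas \cite{Ku} considered the problem
for plane curves over an arbitrary field. Using valuations, he showed that a nonzero
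solution for $xy=1$ exists if and only if $K$ is not algebraic over its prime field.
He also studied general curves over finite fields. In characteristic zero, as far as
we know, only special curves and families of curves have been treated.
\end{para}

\begin{para}
Let $n_i$ be the degree of $F$ in the variable $x_i$. We say that $F$
\emph{has a corner} if the monomial
\[x_1^{n_1}\cdots x_r^{n_r}\]
occurs in $F$. Equivalently, the closure of $V_F$ in $(\P^1)^r$ does not contain
the point $(\infty,\dots,\infty)$.

\begin{thm}\label{thm:A}
Let $K$ be an algebraically closed field of characteristic zero which is not
algebraic over $\Q$, for instance $K=\C$. For a nonzero $F\in K[x_1,\dots,x_r]$
the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item\label{A1} There is a nonzero additive function $f:K\to K$ satisfying
\eqref{eq:main}.
\item\label{A2} There are nonzero additive functions $f_1,\dots,f_r:K\to\R$ such
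that $\min_i|f_i(x_i)|$ is bounded on $V_F(K)$.
\item\label{A3} $F$ has a corner.
\end{enumerate}
\end{thm}

For a plane curve, \ref{A3} says that $x$ and $y$ have no common pole
(see Corollary \ref{cor:curves}). Condition \ref{A2} shows that no further
hypersurfaces appear if one allows a different function in each coordinate, or asks
only that the product be bounded.
\end{para}

\begin{para}
Now let $K=\R$. Denote by $d$ the total degree of $F$, and by $F_d$ its homogeneous
part of degree $d$. We say that $F$ \emph{has a real secant} if there are
$b,s\in\R^r$ such that $F(b+ts)\in\R[t]$ has degree $d$ and $d$ distinct real roots.
This is an open condition on polynomials of degree $d$. Throughout, a monomial may
have any nonzero coefficient.

\begin{thm}\label{thm:B}
Assume that $F\in\R[x_1,\dots,x_r]$ has a real secant and that $F_d$ is not a
monomial. Let $f:\R\to\R$ be additive.
\begin{enumerate}[label=(\arabic*)]
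\item\label{B1} If $\min_i|f(x_i)|$ is bounded on $V_F(\R)$, then $f$ is continuous.
\item\label{B2} If $f$ satisfies \eqref{eq:main}, then $f=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:C}
Let $F\in\R[x,y]$ be irreducible of degree at most three, with infinitely many real
zeros. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item\label{C1} There is a nonzero additive $f:\R\to\R$ with $f(x)f(y)=0$ on
$V_F(\R)$.
\item\label{C2} There is a discontinuous additive $f:\R\to\R$ such that $f(x)f(y)$ is
bounded on $V_F(\R)$.
\item\label{C3} $F$ has a corner.
\end{enumerate}
\end{thm}

In both theorems the coefficients of $F$ are arbitrary real numbers.
A corner yields nonzero real solutions in every degree
(Proposition \ref{prop:existence}). We do not prove the converse for all real curves.
For example, $x^4+y^4=1$ has no real secant, and our results decide this curve over
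$\C$ but not over $\R$.
\end{para}

\begin{para}
The construction of solutions is Kutas' valuation argument, applied to a general
polynomial. The main work is to show that there are no solutions in the absence of a
corner. This has two parts.

The first rests on Newton's theorem on diameters, the simplest case of Abel's theorem:
when a line moves parallel to itself, the sum of its intersection points with $V_F$
is an affine linear function of its position. If the line has a rational direction,
then \eqref{eq:main} leaves only finitely many possibilities for the value of $f$ at
each intersection point. Comparing the two facts, we find that the coefficients of
Newton's linear function are integers. This forces $F_d$ to be a monomial
(Proposition \ref{prop:top}).

The second part detects the branches at infinity along which the coordinates grow at
different rates. From $r$ rescaled translates of $V_F$ we build a new hypersurface.
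It satisfies the hypothesis for a single function $f_i$, and it has a branch along
which all coordinates grow at the same rate (Proposition \ref{prop:dense}).
The use of translates of a curve to extract information from the additive structure of
a field is familiar from model theory, cf.\ \cite{MP}; no result from there is needed.
\end{para}

\section{Corners and valuations}

Throughout, $K$ is a field of characteristic zero. Every additive function from $K$ to
a $\Q$-vector space is $\Q$-linear. We write $|\cdot|$ for the usual absolute value on
$\R$, and $\|\cdot\|$ for non-archimedean absolute values.

\begin{lem}\label{lem:corner}
Let $F,G\in K[x_1,\dots,x_r]$ be nonzero.
\begin{enumerate}[label=(\arabic*)]
\item\label{corner1} $FG$ has a corner if and only if both $F$ and $G$ do.
\item\label{corner2} If $F$ has no corner, then there is $\omega\in\R_{>0}^r$ such that
the maximum of $\langle\omega,m\rangle$, over the exponents $m$ occurring in $F$, is
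attained at least twice.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{corner1} The degree in each variable is additive, and the coefficient of the
corner monomial of $FG$ is the product of the corresponding coefficients of $F$
and $G$.

\ref{corner2} Let $U_m\subset\R^r_{>0}$ be the set of $\omega$ for which $m$ is the
unique maximizing exponent. The $U_m$ are open and pairwise disjoint. If they cover the
connected set $\R^r_{>0}$, then one of them is the whole set. For this $m$, letting
$\omega$ tend to the $i$th basis vector gives $m_i=\deg_{x_i}F$ for every $i$.
Hence $F$ has a corner.
\end{proof}

For $F=xy-1$ the next statement is due to Kutas \cite{Ku}.

\begin{prop}\label{prop:existence}
Assume that $K$ is not algebraic over $\Q$ and that $F$ has a corner. Then there is a
nonzero additive function $f:K\to\Q$ which satisfies \eqref{eq:main} and vanishes
on $\Q$.
\end{prop}
\begin{proof}
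Choose a transcendence basis $T$ of $K/\Q$ and an element $\tau\in T$. The exponential
of the degree in $\tau$ is a non-archimedean absolute value on $\Q(T)$. Extend it to the
algebraic extension $K$. We obtain an absolute value $\|\cdot\|$ which is trivial on
$\Q$ and unbounded on $K$.

Scale $F=\sum_m c_mx^m$ so that its corner monomial $x^n$ has coefficient $1$, and put
\[M:=\max_m\|c_m\|\ge 1,\qquad H:=\{z\in K\mid \|z\|\le M\}.\]
Then $H$ is a proper $\Q$-subspace of $K$ containing $\Q$. Suppose that $x\in K^r$ has
no coordinate in $H$. For each exponent $m\ne n$ occurring in $F$, the quotient
$x^n/x^m$ is a nonempty product of coordinates of $x$. Hence
\[\|c_mx^m\|\le M\|x^m\|<\|x^n\|,\]
and so $F(x)\neq0$. Thus any nonzero $\Q$-linear map $K\to K/H\to\Q$ has the required
properties.
\end{proof}

\begin{para}
We will use the classical fact that an additive function $\R\to\R$ which is bounded on
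a nonempty open interval is continuous, and hence of the form $x\mapsto cx$;
see, e.g., \cite{Kuc}.
\end{para}

\begin{lem}\label{lem:cover}
Let $\varphi_1,\dots,\varphi_m:K\to\R$ be additive.
\begin{enumerate}[label=(\arabic*)]
\item\label{cover1} If all $\varphi_j$ are nonzero, then $\min_j|\varphi_j|$ is
unbounded on the complement of any finite subset of $K$.
\item\label{cover2} If $K=\R$ and all $\varphi_j$ are discontinuous, then
$\min_j|\varphi_j|$ is unbounded on every neighborhood of $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C>0$, and choose $u_j\in K$ with $|\varphi_j(u_j)|>2C$. Consider the elements
\[u=n_1u_1+\dots+n_mu_m,\qquad (n_1,\dots,n_m)\in\{0,\dots,m\}^m.\]
If all entries except $n_j$ are fixed, then $|\varphi_j(u)|\le C$ for at most one value
of $n_j$. Hence $\min_j|\varphi_j(u)|\le C$ for at most $m(m+1)^{m-1}$ of the $(m+1)^m$
tuples, and some $u$ satisfies $\min_j|\varphi_j(u)|>C$.
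So $\min_j|\varphi_j|$ is unbounded on $K$, which gives \ref{cover1}. In case
\ref{cover2} the $u_j$, and hence $u$, can be taken arbitrarily close to $0$.
\end{proof}

\section{Sums of intersection points}

In this section a single additive function is used in all coordinates.

\begin{para}\label{para:lines}
Let $G\in K[x_1,\dots,x_r]$ have total degree $d\ge1$, with homogeneous parts
$G_d,G_{d-1},\dots$. Fix $s\in(\Q^\times)^r$ with $G_d(s)\ne0$, a point $b\in K^r$, and
an index $i$. Let $e_i$ be the $i$th basis vector. For $u\in K$ consider the line
\begin{equation}\label{eq:line}
\ell_u(t):=b+ts-us_ie_i .
\end{equation}
Its $i$th coordinate is $b_i+s_i(t-u)$, and for $j\ne i$ its $j$th coordinate is
$b_j+s_jt$. For any $c\in K^r$ we have
\[G(c+ts)=G_d(s)\,t^d+\Big(G_{d-1}(s)+\sum_j c_j\,\partial_jG_d(s)\Big)t^{d-1}+\cdots.\]
Hence the roots $t_1,\dots,t_d$ of $G(\ell_u(t))$, listed with multiplicities, satisfy
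Newton's relation
\begin{equation}\label{eq:newton}
t_1+\dots+t_d=\lambda_i(s)\,u+\mu,\qquad
\lambda_i(s):=\frac{s_i\,\partial_iG_d(s)}{G_d(s)},
\end{equation}
where $\mu\in K$ does not depend on $u$.

Given an additive function $f:K\to\R$ and $B\ge0$, we put
\[B':=\max_j\frac{B+|f(b_j)|}{|s_j|},\qquad B'':=dB'+|f(\mu)|.\]
These constants do not depend on $u$ either.
\end{para}

\begin{lem}\label{lem:count}
In the situation of \ref{para:lines}, let $u\in K$ be such that $t_1,\dots,t_d\in K$ and
each of the points $x=\ell_u(t_\nu)$ satisfies $\min_j|f(x_j)|\le B$. Let $k$ be the
number of indices $\nu$ with $|f(t_\nu)|>B'$. Then these $k$ indices satisfy
$|f(t_\nu-u)|\le B'$, and
\[\big|f\big((\lambda_i(s)-k)u\big)\big|\le B''.\]
\end{lem}
\begin{proof}
Fix $\nu$ and choose $j$ with $|f(x_j)|\le B$, where $x=\ell_u(t_\nu)$. Since $s_j$ is
rational, we get $|f(t_\nu)|\le B'$ if $j\ne i$, and $|f(t_\nu-u)|\le B'$ if $j=i$.
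This proves the first assertion. By \eqref{eq:newton},
\[(\lambda_i(s)-k)u+\mu
=\sum_{|f(t_\nu)|\le B'}t_\nu+\sum_{|f(t_\nu)|>B'}(t_\nu-u).\]
On each of the $d$ summands $|f|$ is at most $B'$, which gives the second assertion.
\end{proof}

\begin{lem}\label{lem:euler}
Assume that $\lambda_i(s)\in\{0,\dots,d\}$ for every $i$ and for all $s$ in a Zariski
dense subset of $\A^r$. Then $G_d$ is a monomial.
\end{lem}
\begin{proof}
For each $i$, the polynomial $\prod_{k=0}^d(x_i\partial_iG_d-kG_d)$ vanishes on a dense
set, so it is zero. Thus $x_i\partial_iG_d=k_iG_d$ for some $k_i$. In characteristic
zero this means that $x_i$ has exponent $k_i$ in every monomial of $G_d$.
\end{proof}

\begin{prop}\label{prop:top}
Assume that $K$ is algebraically closed. Let $G\in K[x_1,\dots,x_r]$ have degree
$d\ge1$, and let $Z\subset\A^r$ be closed of dimension at most $r-2$. If there is a
nonzero additive function $f:K\to\R$ such that $\min_j|f(x_j)|$ is bounded on
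$V_G(K)\setminus Z$, then $G_d$ is a monomial.
\end{prop}
\begin{proof}
Let $B$ be a bound. Fix $i$ and $s\in(\Q^\times)^r$ with $G_d(s)\neq0$. The union of the
lines of direction $s$ meeting $Z$ has dimension at most $r-1$. So it lies in the zero
locus of a nonzero polynomial $P$. Choose $b\in K^r$ with $P(b)\neq0$. For all but
finitely many $u\in K$ we have $P(b-us_ie_i)\ne0$, and then the line $\ell_u$
misses $Z$. For these $u$, Lemma \ref{lem:count} gives
\begin{equation}\label{eq:min}
\min_{0\le k\le d}\big|f\big((\lambda_i(s)-k)u\big)\big|\le B''.
\end{equation}
By Lemma \ref{lem:cover}\ref{cover1}, one of the additive functions
$u\mapsto f((\lambda_i(s)-k)u)$ is zero. As $f\ne0$, this means $\lambda_i(s)=k$.
The admissible vectors $s$ are Zariski dense, so Lemma \ref{lem:euler} applies.
\end{proof}

\section{Hypersurfaces without a corner}

Proposition \ref{prop:top} does not apply when the $f_i$ are different. It also says
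nothing about a polynomial such as $x^2y^2+x^3+y^3-1$, which has no corner although its
top homogeneous part is a monomial. The following construction removes both
restrictions.

\begin{prop}\label{prop:dense}
Assume that $K$ is algebraically closed, and let $F\in K[x_1,\dots,x_r]$ be irreducible
and without a corner. Let $f_1,\dots,f_r:K\to\R$ be nonzero additive functions and let
$B\ge0$. Then
\[\Sigma:=\{x\in V_F(K)\mid |f_j(x_j)|>B\text{ for all }j\}\]
is Zariski dense in $V_F$.
\end{prop}
\begin{proof}
If $x_j$ does not occur in $F$, then $V_F$ is a product with a factor $\A^1$, and
$\Sigma$ is a product with an infinite subset of this factor. So we may discard such
variables and assume that all variables occur. Then $r\ge2$, since a polynomial in one
variable has a corner.

Choose $\omega$ as in Lemma \ref{lem:corner}\ref{corner2}. After renumbering, we may
assume that two of the maximizing exponents differ in their first entry. Write
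\[F=\sum_{k=0}^n c_k(Y)X^k,\qquad X=x_1,\quad Y=(Y_2,\dots,Y_r)=(x_2,\dots,x_r),\]
with $c_n\neq 0$. Denote by $\deg_\omega$ the weighted degree for the weights
$\omega_2,\dots,\omega_r$. By our choices,
\begin{equation}\label{eq:tie}
\max_k\,(\deg_\omega c_k+k\omega_1)\ \text{ is attained for at least two values of }k.
\end{equation}
Let $L$ be an algebraic closure of the rational function field $K(z_2,\dots,z_r)$. Fix a
non-archimedean absolute value on $L$ such that $\|P\|=\exp(\deg_\omega P)$ for all
nonzero $P\in K[z_2,\dots,z_r]$. It is trivial on $K$.

\medskip
\noindent{\bf Step 1.}
For $1\le i\le r$ and $2\le j\le r$ we construct positive integers $a_{ij}$, elements
$v_{ij}\in K$, and elements $\xi_i\in L$, such that with
\[y_{ij}:=a_{ij}(z_j+v_{ij}),\qquad y_i:=(y_{i2},\dots,y_{ir}),\]
the following hold:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $F(\xi_i,y_i)=0$ and $\|\xi_i\|=\exp(\omega_1)$ for all $i$;
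\item\label{b} $|f_j(v_{ij}-v_{i'j})|>2B$ for all $j$ and all $i\ne i'$;
\item\label{c} $\xi_1,\dots,\xi_{r-1}$ are algebraically independent over $K$.
\end{enumerate}

First, an element $\xi_i$ as in \ref{a} exists for every choice of the $a_{ij}$ and
$v_{ij}$. Indeed, the weights are positive, so the substitution $Y\mapsto y_i$ preserves
weighted degrees, and $\|c_k(y_i)\|=\exp(\deg_\omega c_k)$. By \eqref{eq:tie}, the
maximum of $\|c_k(y_i)\|\exp(k\omega_1)$ is attained at least twice. The Newton polygon
of $F(X,y_i)$ therefore has a side corresponding to roots of absolute value
$\exp(\omega_1)$; see \cite[II, (6.3)]{Neu}.

We make the choices by induction on $i$. Suppose they have been made for all $i'<i$.
Since $f_j\ne0$, the set
\[S_j:=\{v\in K\mid |f_j(v-v_{i'j})|>2B\text{ for all }i'<i\}\]
is infinite. If $i=r$, take $a_{ij}=1$ and any $v_{ij}\in S_j$.

Let $i\le r-1$. The field $K(\xi_1,\dots,\xi_{i-1})$ has transcendence degree less than
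$r-1$ over $K$. Hence there is a nonzero derivation $D:L\to L$ vanishing on it.
The elements $\delta_j:=D(z_j)$ are not all zero. With new variables
$A=(A_2,\dots,A_r)$, put
\[R(A,Y):=\Res_X\Big(F,\ \sum_{j=2}^r A_j\delta_j\frac{\partial F}{\partial Y_j}\Big)
\in L[A,Y],\]
where both arguments are given formal degree $n$ in $X$.

We claim that $R\ne0$. Choose $j$ with $\delta_j\ne0$. The polynomial
$\partial F/\partial Y_j$ is nonzero and has smaller degree in $Y_j$ than the
irreducible polynomial $F$. By Gauss' lemma the two are coprime in $K(Y)[X]$. As
$c_n\neq0$, their resultant is nonzero. Hence $R$ remains nonzero after setting
$A_j=1$ and the other $A_{j'}$ equal to $0$. This proves the claim.

With further variables $W=(W_2,\dots,W_r)$, the map
$(A,W)\mapsto\big(A,(A_j(z_j+W_j))_j\big)$ is birational over $L$. So the pullback of
$R$ is a nonzero polynomial in $(A,W)$. It cannot vanish on the product of infinite sets
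$\Z_{>0}^{r-1}\times\prod_jS_j$. Thus we can choose $a_i=(a_{ij})_j$ and $v_{ij}\in S_j$
with $R(a_i,y_i)\ne0$. Then choose $\xi_i$ as in \ref{a}.
Applying $D$ to $F(\xi_i,y_i)=0$ gives
\[\frac{\partial F}{\partial X}(\xi_i,y_i)\,D(\xi_i)
=-\sum_{j=2}^r a_{ij}\delta_j\frac{\partial F}{\partial Y_j}(\xi_i,y_i).\]
The right hand side is nonzero because $R(a_i,y_i)\ne0$. Hence $D(\xi_i)\ne0$, and
$\xi_i$ is transcendental over $K(\xi_1,\dots,\xi_{i-1})$. This completes the
construction.

\medskip
\noindent{\bf Step 2.}
By \ref{c}, the algebra $K[\xi_1,\dots,\xi_r]\subset L$ has transcendence degree $r-1$.
So it is the coordinate ring of an irreducible hypersurface $V_G\subset\A^r$, say of
degree $d$. We claim that $G_d$ is not a monomial. All $\xi_i$ have the same absolute
value $\exp(\omega_1)>1$, and $\|\cdot\|$ is trivial on $K$. If $G_d$ were a monomial,
its value at $(\xi_1,\dots,\xi_r)$ would have strictly larger absolute value than that
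of every other term of $G$. This is impossible, since $G(\xi_1,\dots,\xi_r)=0$.

\medskip
\noindent{\bf Step 3.}
Suppose that $\Sigma$ is not dense. Then it lies in the zero locus of a polynomial $Q$
which is not divisible by $F$. Each $(\xi_i,y_i)$ is a generic point of $V_F$, so
\[q:=\prod_{i=1}^rQ(\xi_i,y_i)\neq0.\]
The morphism
\[\Spec K[z_2,\dots,z_r,\xi_1,\dots,\xi_r,q^{-1}]\longrightarrow V_G\]
is dominant and of finite type. By Chevalley's theorem and the Nullstellensatz, there is
a closed subset $Z\subset V_G$ of dimension at most $r-2$ such that every point
$(\bar\xi_1,\dots,\bar\xi_r)\in V_G(K)\setminus Z$ lifts to a $K$-point.
Fix such a point and a lift, and let $\bar z_j\in K$ be the value of $z_j$. We obtain
$r$ points
\[P_i=\big(\bar\xi_i,\ a_{i2}(\bar z_2+v_{i2}),\ \dots,\ a_{ir}(\bar z_r+v_{ir})\big)
\in V_F(K),\qquad Q(P_i)\ne0.\]
None of them lies in $\Sigma$. So for each $i$ there is an index $j(i)$ such that
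$|f_{j(i)}|$ is at most $B$ on the $j(i)$th coordinate of $P_i$.

If $j(i)=j\ge2$, then $|f_j(\bar z_j+v_{ij})|\le B$, because $a_{ij}$ is a positive
integer. By \ref{b}, for a given $j$ this happens for at most one $i$. There are $r$
points and only $r-1$ indices $j\ge2$, so $j(i)=1$ for some $i$. We have shown that
\[\min_i|f_1(\bar\xi_i)|\le B\qquad\text{on }V_G(K)\setminus Z.\]
By Proposition \ref{prop:top}, $G_d$ is a monomial. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f$ be as in \ref{A1}. Choose a $\Q$-linear map $\pi:K\to\Q$ with $\pi\circ f\neq0$.
Then $f_1=\dots=f_r=\pi\circ f$ satisfy \ref{A2}, with bound $0$.

If $F$ has no corner, then by Lemma \ref{lem:corner}\ref{corner1} it has an irreducible
factor without a corner. Proposition \ref{prop:dense}, applied to this factor, shows
that \ref{A2} fails. Thus \ref{A2} implies \ref{A3}.
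Finally, \ref{A3} implies \ref{A1} by Proposition \ref{prop:existence}.
\end{proof}

\begin{remark}
The assumption that $K$ is not algebraic over $\Q$ was used only for
\ref{A3}$\Rightarrow$\ref{A1}. It cannot be dropped there, by Kutas' result on $xy=1$.
\end{remark}

\section{Applications}

We first spell out Theorem \ref{thm:A} for curves, and then turn to the real numbers.

\subsection{Complex plane curves}

\begin{cor}\label{cor:curves}
Let $C\subset\C^2$ be an irreducible algebraic curve with smooth projective model
$\overline C$. There is a nonzero additive function $f:\C\to\C$ with $f(x)f(y)=0$ on $C$
if and only if the coordinate functions $x$ and $y$ have no common pole on
$\overline C$.
\end{cor}
\begin{proof}
The image of $(x,y):\overline C\to\P^1\times\P^1$ is the closure of $C$. It is defined
by the bihomogenization of the equation of $C$, whose value at $(\infty,\infty)$ is the
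coefficient of the corner monomial. Now apply Theorem \ref{thm:A}.
\end{proof}

\begin{para}
Thus over $\C$ only $f=0$ is possible on the Fermat curves $x^n+y^n=1$, and on all
curves $y^n=p(x)$ with $p$ a nonconstant polynomial. On the other hand, nonzero
solutions exist on
\[x^2+y^2+\epsilon x^2y^2=1\]
for every $\epsilon\ne0$. For real $\epsilon$ they exist over $\R$ too, by
Proposition \ref{prop:existence}. So the answer to Szab\'o's original question changes
under arbitrarily small perturbations of the circle.
\end{para}

\subsection{Real hypersurfaces}

\begin{para}\label{para:secant}
Assume that $F\in\R[x_1,\dots,x_r]$ has degree $d\ge 1$ and a real secant
$t\mapsto b+ts^0$. Simple real roots persist under small perturbations. Hence there is
a neighborhood $U$ of $s^0$ with the following property. For every
$s\in U\cap(\Q^\times)^r$ and every $i$, we have $F_d(s)\neq 0$, and the polynomial
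$F(\ell_u(t))$, with $\ell_u$ as in \eqref{eq:line}, has $d$ distinct real roots for all
$u$ in an open interval around $0$. These roots depend continuously on $u$.
The set $U\cap(\Q^\times)^r$ is Zariski dense in $\A^r$.
\end{para}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\ref{B1} Suppose that $f$ is discontinuous. Take $s$ and $i$ as in \ref{para:secant}.
By Lemma \ref{lem:count} for $G=F$, the inequality \eqref{eq:min} holds for all $u$
near $0$. If $\lambda_i(s)\notin\{0,\dots,d\}$, then all the functions
$u\mapsto f((\lambda_i(s)-k)u)$ are discontinuous, contrary to
Lemma \ref{lem:cover}\ref{cover2}. Thus $\lambda_i(s)\in\{0,\dots,d\}$ for all such $s$
and $i$. By Lemma \ref{lem:euler}, $F_d$ is a monomial, which we have excluded.

\ref{B2} By \ref{B1} we have $f(x)=cx$. If $c\ne0$, then every point of $V_F(\R)$ has a
zero coordinate. Then every additive function satisfies \eqref{eq:main}, including the
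discontinuous ones. This contradicts \ref{B1}.
\end{proof}

\subsection{Real curves of degree at most three}

Two cases in which $F_d$ is a monomial need separate arguments.

\begin{lem}\label{lem:pure}
Let $F\in\R[x,y]$ be irreducible with a real secant. Assume that $y$ occurs in $F$ and
that $F_d=cx^d$. If $f:\R\to\R$ is additive and $\min(|f(x)|,|f(y)|)$ is bounded on
$V_F(\R)$, then $f$ is continuous.
\end{lem}
\begin{proof}
Take $s$ as in \ref{para:secant} and $i=2$, so that $\lambda_2(s)=0$. For $u$ near $0$,
Lemma \ref{lem:count} gives $k|f(u)|\le B''$. If $k=0$, then $|f(t_\nu)|\le B'$ for all
$\nu$. If $k\ge1$, then $|f(u)|\le B''$. In both cases
\[|f(t_\nu)|\le B'+B''\qquad\text{for all }\nu.\]
The root $t_1$ is a continuous function of $u$. It is not constant, since otherwise
$V_F$ would contain a vertical line. Its values therefore fill an interval, on which $f$
is bounded.
\end{proof}

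\begin{lem}\label{lem:vieta}
Let $F=ay^2+(x^2+bx+c)y+p(x)\in\R[x,y]$, with $a\ne0$ and $\deg p\le2$.
If $f:\R\to\R$ is additive and $\min(|f(x)|,|f(y)|)$ is bounded on $V_F(\R)$,
then $f=0$.
\end{lem}
\begin{proof}
Let $B$ be a bound. For large $|x|$ the discriminant of $F$ with respect to $y$ is
positive, so both roots are real. If moreover $|f(x)|>B$, then $|f|\le B$ on both roots.
Taking their sum, we get
\[\big|f\big((x^2+bx+c)/a\big)\big|\le2B.\]
Suppose that $f(x_0)\ne0$. Substituting $x=Nx_0$ and letting the integer $N$ tend to
infinity shows that $f(x_0^2/a)=0$. Let $z\in\R$. For all but at most one integer $N$ we
have $f(x_0+Nz)\ne0$, and hence $f((x_0+Nz)^2/a)=0$ by the same argument. Comparing
coefficients of $N^2$ gives $f(z^2/a)=0$. Every real number has the form $\pm z^2/a$, so
$f=0$, contrary to the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
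Assume that $F$ has a corner. The function from Proposition \ref{prop:existence} is
nonzero and vanishes on $\Q$, so it is discontinuous. Hence \ref{C1} and \ref{C2} hold.

Assume that $F$ has no corner. In particular both variables occur in $F$.
We first check that $F$ has a real secant. This is clear for $d=1$, so let
$d\in\{2,3\}$. As $F$ is irreducible with infinitely many real zeros, $V_F$ is
geometrically irreducible and its real points are Zariski dense. A general complex line
meets $V_F$ in $d$ distinct points. So the pairs of distinct points of $V_F$ which span
such a line form a nonempty open subset of $V_F\times V_F$. This subset contains a pair
of real points. If $d=3$, the third point on their line is real as well.

Now let $f$ be additive with $f(x)f(y)$ bounded on $V_F(\R)$. Then
$\min(|f(x)|,|f(y)|)$ is bounded there, and we claim that $f$ is continuous.
If $F_d$ is not a monomial, this is Theorem \ref{thm:B}. Otherwise, after scaling $F$
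and possibly exchanging the variables, $F_d$ is one of
\[x^d,\qquad xy,\qquad x^2y.\]
The first case is Lemma \ref{lem:pure}. The second does not occur, since $xy$ would be
a corner. In the third case $y^2$ occurs in $F$, since otherwise $x^2y$ would be a
corner, and Lemma \ref{lem:vieta} applies. This proves the claim, so \ref{C2} fails.

Finally, let $f(x)f(y)=0$ on $V_F(\R)$. By the claim $f(x)=cx$. The curve $V_F$ is not
a coordinate axis, so it has a real point with $xy\ne0$. Hence $c=0$, and \ref{C1} fails
as well.
\end{proof}

\end{document}
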